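\documentclass[reqno,letterpaper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}{Problem}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\Pr{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand{\Gnp}{G_{n,p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title{The clique chromatic number of random graphs:\\ exact value and concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clique coloring of a graph is a vertex coloring in which every maximal clique with at least two vertices receives at least two colors. We show that the least number $\chi_c(\Gnp)$ of colors in a clique coloring of a dense random graph is, with high probability, one of two explicit consecutive integers. In particular,
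\[
\chi_c(G_{n,1/2})=\bigl\lceil \tfrac12\log_2 n-\tfrac12\log_2\log_2 n+\gamma(n)+o(1)\bigr\rceil
\]
for an explicit oscillating function with $1.17<\gamma(n)<1.23$. For almost all $n$ this gives the exact clique chromatic number of almost all $n$-vertex graphs.

We also prove that for every edge-probability $p$ the clique chromatic number is concentrated in an interval of polylogarithmic length. The length is bounded if $p=n^{-\rho+o(1)}$ with $\rho>0$ and $1/\rho\notin\{2,3,\ldots\}$. The vertex exposure martingale does not apply to this parameter, and we replace it by a resampling argument that bounds the sensitivity of all clique colorings at once.
\end{abstract}

\section{Introduction}
Two questions drive the study of colorings of the binomial random graph $\Gnp$: how many colors are typically needed, and how much does this number vary? For the ordinary chromatic number, Shamir and Spencer~\cite{SS} proved concentration on boundedly many values when $p\le n^{-1/2-\Omega(1)}$, and work of {\L}uczak~\cite{L} and of Alon and Krivelevich~\cite{AK97} reduced this to two values. Dense graphs behave differently. Heckel~\cite{H} and Heckel and Riordan~\cite{HR} showed that $\chi(G_{n,1/2})$ is not concentrated on any sequence of intervals of length $n^{1/2-\Omega(1)}$. In this paper we show that the clique chromatic number never has such polynomial fluctuations, and that for dense random graphs it is given by an explicit formula.

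Throughout, a \emph{maximal clique} is an inclusion-maximal clique with at least two vertices. The \emph{clique chromatic number} $\chi_c(G)$ is the least number of parts in a partition of the vertices of $G$ in which no part contains a maximal clique of $G$. It is neither monotone nor stable under changes at one vertex: adding a vertex adjacent to all others reduces it to two, whatever it was before. So the standard argument for the concentration of the chromatic number is not available.

McDiarmid, Mitsche and Pra{\l}at~\cite{MMP} began the study of $\chi_c(\Gnp)$. Lichev, Mitsche and Warnke~\cite{LMW} determined it up to logarithmic factors for every $p$, and asked for the remaining gaps to be closed. For $p=1/2$, the upper bound $(\frac12+o(1))\log_2n$ of~\cite{MMP} was matched up to a constant factor by Alon and Krivelevich~\cite{AK18}. Demidovich and Zhukovskii~\cite{DZ} then proved that whp\footnote{An event holds \emph{whp} (with high probability) if its probability tends to one as $n\to\infty$. Logarithms without a base are natural.}
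\[
\chi_c(G_{n,1/2})=\tfrac12\log_2n-\Theta(\log\log n).
\]
Fernandez and Warnke~\cite{FW} found the order of magnitude for most $p$ with $n^{-2/5}\ll p\ll1$, and the first-order asymptotics in parts of this range, including $n^{-o(1)}\le p\ll 1$. Each of these results leaves an unbounded number of possible values, and polynomially many when $p=n^{-\rho}$ with $0<\rho<1$.

\subsection{Main contributions}
Write $q:=1-p$. Our first theorem concerns the range
\begin{equation}\label{eq:range}
p\ge(\log n)^{-1/3}\qquad\text{and}\qquad q=n^{-o(1)},
\end{equation}
which contains every constant $p\in(0,1)$. Define
\begin{equation}\label{eq:theta}
\theta_j:=p^{-j/2}\bigl(j!\,e^{np^j}\bigr)^{1/(j-1)},\qquad \theta:=\min_{j\ge2}\theta_j,\qquad
\Phi(x):=\min_{s\ge0}\Bigl\{s+\Bigl\lceil\frac{nq^s}{x}\Bigr\rceil\Bigr\},
\end{equation}
where both minima are over integers. Roughly speaking, $\theta_j$ is the size at which a vertex set is expected to contain as many maximal $j$-cliques as vertices. A close relative of it appears in~\cite[Section~2]{LMW}. Finally, let
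\begin{equation}\label{eq:M}
M:=\bigl\lceil\log_{1/q}n\bigr\rceil\qquad\text{and}\qquad\eps:=M^{-1/3},
\end{equation}
so that $M\to\infty$ and $\eps\to0$ in the range~\eqref{eq:range}.

\begin{theorem}[Main result]\label{thm:main1}
If $p=p(n)$ satisfies~\eqref{eq:range}, then whp
\begin{equation}\label{eq:main1}
\Phi\bigl((1+3\eps)\theta\bigr)\;\le\;\chi_c(\Gnp)\;\le\;\Phi\bigl((1+3\eps)\theta\bigr)+1.
\end{equation}
If in addition $p\le1/2$, then whp also $\chi_c(\Gnp)\le\Phi\bigl((1-3\eps)\theta\bigr)$.
\end{theorem}

The function $\Phi$ describes a two-phase coloring of the kind used in~\cite{MMP,FW}. One first spends $s$ colors on the neighborhoods of $s$ vertices, and then splits the roughly $nq^s$ remaining vertices into classes of size $x$. Theorem~\ref{thm:main1} identifies the class size, and says that no other strategy saves more than one color. For the uniform distribution on graphs it takes the following form.

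\begin{corollary}\label{cor:half}
Let $y_j:=2^{-j}n/\log_2n$ and $\gamma(n):=\max_{j\in\mathbb Z}\log_2\bigl(2\sqrt{y_j}\,e^{1-y_j}\bigr)$. Then $1.17<\gamma(n)<1.23$, and whp
\begin{equation}\label{eq:half}
\chi_c(G_{n,1/2})=\bigl\lceil \tfrac12\log_2 n-\tfrac12\log_2\log_2 n+\gamma(n)+o(1)\bigr\rceil .
\end{equation}
Along a set of integers $n$ of density one the term $o(1)$ can be omitted, so that $\chi_c(G_{n,1/2})$ whp takes a single explicit value.
\end{corollary}

Our second theorem covers all edge-probabilities, including those for which $\chi_c(\Gnp)$ is a power of $n$. It is an analogue for clique colorings of the Shamir--Spencer theorem, but it does not stop at $p=n^{-1/2}$.

\begin{theorem}[Concentration for every $p$]\label{thm:main2}
For every $p=p(n)\in[0,1]$ there are integers $r=r(n,p)$ with the following properties.
\begin{enumerate}
\item[(i)] Whp $r\le\chi_c(\Gnp)\le r+(\log n)^{11}$.
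\item[(ii)] If $\eta>0$ is fixed and no integer $j\ge2$ satisfies $n^{-\eta}<np^j\le(\log n)^3$, then whp $r\le\chi_c(\Gnp)\le r+C$, where $C$ depends only on $\eta$.
\end{enumerate}
In particular, (ii) applies whenever $p=n^{-\rho+o(1)}$ for a constant $\rho>0$ with $1/\rho\notin\{2,3,\ldots\}$.
\end{theorem}

\subsection{Organization of the paper}
Section~\ref{sec:tech} states three technical theorems and collects some estimates for the parameters. These theorems are proved in Sections~\ref{sec:lower}, \ref{sec:upper} and~\ref{sec:var}, which can be read independently. In Section~\ref{sec:main} we deduce the results above, and Section~\ref{sec:conclusion} discusses what remains open.

\subsection{Main technical results}\label{sec:tech}
From now on $G=\Gnp$ has vertex set $V=[n]$, and $n$ is large. A set $W\subseteq V$ is \emph{free} if it contains no maximal clique of $G$. For $S\subseteq V$, let $U(S)$ be the set of vertices outside $S$ that have no neighbor in $S$.

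Every neighborhood is free. The lower bound in Theorem~\ref{thm:main1} comes from an approximate converse, which applies as soon as the size of the set exceeds $\theta$.

\begin{theorem}[Main technical result]\label{thm:lower}
If $p$ satisfies~\eqref{eq:range}, then whp the following holds for all $S\subseteq V$ with $|S|\le M$. If $W\subseteq U(S)$ is free and
\[
|W|\ge\max\bigl\{(1+2\eps)\theta,\ |U(S)|/M\bigr\},
\]
then some vertex outside $W$ is adjacent to all but at most $q\theta/M^2$ vertices of $W$.
\end{theorem}

The matching upper bound shows that classes of average size $(1-o(1))\theta$ can be attained without leaving any vertex uncolored.

\begin{theorem}\label{thm:upper}
Suppose that $p$ satisfies~\eqref{eq:range}. If the integers $s\ge0$ and $r\ge\max\{2,1/p-1\}$ satisfy $s+r\le M+1$ and $nq^s\le(1-3\eps)r\theta$, then whp $\chi_c(G)\le s+r$.
\end{theorem}

For Theorem~\ref{thm:main2} we follow the scheme of~\cite{SS,L} and study
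\[
f_r(G):=\min\bigl\{|D| : V\setminus D\text{ is a union of $r$ free sets}\bigr\}.
\]
Here freeness refers to the maximal cliques of the whole graph $G$. Changing the edges at one vertex can invalidate an entire color class. Nevertheless, $f_r$ is almost as concentrated as a vertex-Lipschitz function.

\begin{theorem}\label{thm:var}
For all sufficiently large $n$, all $0<p\le1/2$ and all $1\le r\le n$, we have $\Var f_r(G)\le5n(\log n)^8$.
\end{theorem}

We use Chernoff bounds for binomial and hypergeometric variables without further comment; see~\cite[Chapter~2]{JLR}. In the range~\eqref{eq:range}, we fix an integer $k\ge2$ with $\theta_k=\theta$, and set
\[
\lambda:=np^k\qquad\text{and}\qquad b:=\bigl\lceil2000(\log M)/(pq)\bigr\rceil .
\]

\begin{lemma}\label{lem:param}
If $p$ satisfies~\eqref{eq:range}, then $k\sim\log_{1/p}n$, so that $(\log n)^{1-o(1)}\le k\le n^{o(1)}$ and $1/p\le k$. Moreover,
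\begin{gather}
p^k=n^{-1+o(1)},\qquad\theta=n^{1/2+o(1)},\qquad e^{\lambda}=n^{o(k)},\label{eq:par1}\\
M=O\bigl((\log n)^{4/3}\bigr),\qquad\eps=o(p),\qquad\eps k\ge\sqrt k,\qquad b\log(M/q)=o(\eps k).\label{eq:par2}
\end{gather}
Finally, whp every $S\subseteq V$ with $|S|\le M$ satisfies
\begin{equation}\label{eq:US}
\bigl||U(S)|-nq^{|S|}\bigr|\le n^{-0.1}\cdot nq^{|S|}+n^{0.3}.
\end{equation}
\end{lemma}

\begin{proof}
Taking $j=\lceil\log_{1/p}n\rceil=n^{o(1)}$ gives $\theta\le ej\sqrt{n/p}=n^{1/2+o(1)}$. We also have $\theta\ge p^{-k/2}e^{\lambda/(k-1)}$. This first gives $k\le(1+o(1))\log_{1/p}n$, and then $\lambda\le k\log n=n^{o(1)}$. Hence $p^k=n^{-1+o(1)}$, and the same inequality yields the rest of~\eqref{eq:par1}.

If $p\le1/2$, then $M=\Theta((\log n)/p)$ and $k=O(\log n)$. Thus $\eps/p=O((\log n)^{-1/9})$ and $\eps k\ge(\log n)^{5/9-o(1)}$, while $b\log(M/q)\le(\log n)^{1/3+o(1)}$. If $p>1/2$, then $M=O(\log n)$ and $k=\Theta(M\log(1/q)/q)=\Omega(M)$. Thus $\eps k=\Omega(k^{2/3})$ and $b\log(M/q)=O(k(\log M)^2/M)$. This proves~\eqref{eq:par2}.

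For fixed $S$, the variable $|U(S)|$ is binomial with mean $(n-|S|)q^{|S|}$, so~\eqref{eq:US} fails with probability $\exp(-\Omega(n^{0.2}))$. There are only $\exp(n^{o(1)})$ sets $S$.
\end{proof}

\section{Lower bound: proof of Theorem~\ref{thm:lower}}\label{sec:lower}
To show that a set $W$ is not free, we look for a $k$-clique in $W$ with no common neighbor outside $W$. As in~\cite{AK18,LMW,FW}, we first expose the edges leaving a suitable set, and then apply Janson's inequality inside it. A few outside vertices may have very many neighbors in $W$. We handle these by forcing the clique to contain a non-neighbor of each, in a way similar to~\cite{FW}.

The new difficulty is that a $k$-set has no common neighbor only with probability about $e^{-\lambda}$, which is polynomially small for constant $p$. So we must understand a very sparse family of $k$-sets, with a failure probability small enough for a union bound over all vertex sets of size about $\theta$. Let
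\[
w:=\lceil(1+\eps)\theta\rceil\qquad\text{and}\qquad\tau:=\bigl\lceil q\theta/(kM^3)\bigr\rceil .
\]
By Lemma~\ref{lem:param}, both are $n^{1/2+o(1)}$, and we have $b=o(k)$ and $b\tau\le2q\theta/M^3\le w$.

A \emph{frame} is a tuple $(A,T_1,\ldots,T_b)$ of disjoint vertex sets with $|A|=w$ and $|T_i|=\tau$. A \emph{candidate} is a set with $k-b$ vertices in $A$ and one vertex in each $T_i$. A vertex outside the frame is \emph{light} if it has at most $p(1+q/10)w$ neighbors in $A$. It \emph{covers} a candidate $K$ if it is light and adjacent to all vertices of $K$. Let $\cK$ be the family of all candidates, and $\cU$ the family of those that are not covered by any vertex.

\begin{lemma}\label{lem:track}
For a fixed frame, the following holds with probability at least $1-\exp(-n^{0.6})$. We have $|\cU|\ge e^{-1-\lambda}|\cK|$, and every set $J$ with $|J|\le k/20$ is contained in at most $e^2(k/\tau)^{|J|}|\cU|$ members of $\cU$.
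\end{lemma}

\begin{lemma}\label{lem:clique}
Whp, for every frame, some member of $\cU$ is a clique of $G$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower} assuming Lemma~\ref{lem:clique}]
Call $v\notin W$ \emph{heavy for $W$} if it has more than $p(1+q/20)|W|$ neighbors in $W$. We claim that whp fewer than $b$ vertices are heavy for $W$ whenever $|S|\le M$, $W\subseteq U(S)$ and $|W|\ge\max\{\theta,|U(S)|/M\}$.

Fix $S$ and expose the edges meeting it. This determines $U(S)$, and no vertex of $S$ is heavy for a subset of $U(S)$. For $x\ge|U(S)|/M$ there are at most $(eM)^x$ sets $W\subseteq U(S)$ of size $x$. Given $W$ and $b$ vertices outside $S\cup W$, the number of edges between them is binomial with mean $bxp$ and variance $bxpq$. By Bernstein's inequality, it exceeds its mean by $bxpq/20$ with probability at most $\exp(-bxpq/1000)\le M^{-2x}$. So the claim fails with probability at most
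\[
(M+1)n^{M+b}\sum_{x\ge\theta}(e/M)^x=o(1).
\]

Now assume that the claim and the conclusion of Lemma~\ref{lem:clique} hold. Let $S$ and $W$ be as in the theorem, and suppose that every vertex outside $W$ has more than $q\theta/M^2$ non-neighbors in $W$. Since $G$ has an edge, $W\ne V$. Choose a list $u_1,\ldots,u_b$ of vertices outside $W$, possibly with repetitions, that includes all heavy vertices.

Let $A$ be a uniformly random $w$-subset of $W$. A vertex outside $W$ that is not heavy has more than $p(1+q/10)w$ neighbors in $A$ with probability at most $\exp(-n^{1/2-o(1)})$. Since $1-w/|W|\ge\eps/2$, the expected number of non-neighbors of $u_i$ in $W\setminus A$ is at least $\eps q\theta/(2M^2)\ge2b\tau$. So there are fewer than $b\tau$ of them with probability at most $\exp(-n^{1/2-o(1)})$. We can therefore fix a set $A$ for which none of these events occurs, and then greedily choose disjoint sets $T_i\subseteq W\setminus A$, each consisting of $\tau$ non-neighbors of $u_i$.

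Lemma~\ref{lem:clique} gives a clique $K\in\cU$ for this frame. Every vertex outside $W$ is light or is one of the $u_i$, and in both cases it has a non-neighbor in $K$. So every maximal clique containing $K$ lies in $W$, contradicting that $W$ is free.
\end{proof}

\subsection{Tracking the uncovered candidates: proof of Lemma~\ref{lem:track}}
We expose the outside vertices one by one. Upper bounds on the number of surviving candidates turn out to be so reliable that they hold for very many subfamilies at once. These upper bounds limit the damage that the next vertex can do, and this gives the lower bound.

\begin{proof}[Proof of Lemma~\ref{lem:track}]
List the vertices outside the frame as $v_1,\ldots,v_{n'}$, and let $\cF_t$ be generated by the edges between $v_1,\ldots,v_t$ and the frame. By symmetry, the probability $\pi$ that $v_t$ covers a given candidate does not depend on $t$ or on the candidate. Clearly $\pi\le p^k$, so $n'\pi\le\lambda$. For $\cG\subseteq\cK$, let $\cG_t$ consist of the members of $\cG$ that are covered by none of $v_1,\ldots,v_t$. In particular $\cU=\cK_{n'}$. For every set $J$ we have
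\begin{equation}\label{eq:deg}
|\{K\in\cK:J\subseteq K\}|\le(k/\tau)^{|J|}|\cK| .
\end{equation}

\emph{Step 1: one subfamily.}
Let $\phi:=n^{-k/12}|\cK|$. We show that a fixed family $\cG\subseteq\cK$ satisfies, with probability at least $1-\exp(-n^{0.7})$,
\begin{equation}\label{eq:one}
|\cG_t|\le\max\bigl\{e^{1-t\pi}|\cG|,\ \phi\bigr\}\qquad\text{for all }0\le t\le n'.
\end{equation}
Put $\xi_t:=1-|\cG_t|/|\cG_{t-1}|$ if $|\cG_{t-1}|>\phi$, and $\xi_t:=\pi$ otherwise. Then $\xi_t\ge0$ and $\E(\xi_t\mid\cF_{t-1})=\pi$. If $|\cG_{t-1}|>\phi$, then $\E(\xi_t^2\mid\cF_{t-1})$ is at most the average of $p^{|K\cup K'|}$ over $K,K'\in\cG_{t-1}$. By~\eqref{eq:deg}, the proportion of these pairs with $|K\cap K'|\ge k/5$ is at most
\[
2^k(k/\tau)^{k/5}n^{k/12}=n^{-k/60+o(k)}.
\]
So in all cases $\E(\xi_t^2\mid\cF_{t-1})\le p^{9k/5}+n^{-k/60+o(k)}=n^{-1.8+o(1)}$.

Let $\beta:=n^{3/4}$. The inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives
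\[
\E\bigl(e^{\beta(\pi-\xi_t)}\mid\cF_{t-1}\bigr)\le\exp\bigl(\beta^2n^{-1.8+o(1)}\bigr).
\]
By Markov's inequality, $\sum_{i\le t}\xi_i<t\pi-1$ thus has probability at most $\exp(-\beta+n^{0.7+o(1)})$. If $|\cG_t|>\phi$, then $|\cG_t|=|\cG|\prod_{i\le t}(1-\xi_i)\le|\cG|\exp(-\sum_{i\le t}\xi_i)$. A union bound over $t$ proves~\eqref{eq:one}.

\emph{Step 2: many subfamilies.}
We apply~\eqref{eq:one} to the families
\begin{align*}
\cG^R&:=\{K\in\cK:K\cap A\subseteq R\}&&\text{for $R\subseteq A$ with $|R|\le p(1+q/10)w$},\\
\cH^J&:=\{K\in\cK:J\subseteq K\}&&\text{for $|J|\le k/20$}.
\end{align*}
There are $\exp(n^{1/2+o(1)})$ of them at most. Since $q\le\log(1/p)$, we have $p(1+q/10)\le p^{0.9}$, and so $|\cG^R|\le p^{0.9(k-b)}|\cK|=n^{-0.9+o(1)}|\cK|$. With probability at least $1-\exp(-n^{0.7}/2)$ we obtain, for all $R$, $J$ and $t$,
\begin{align}
|\cG^R_t|&\le n^{-0.88}e^{-t\pi}|\cK|,\label{eq:R}\\
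|\cH^J_{n'}|&\le e^{1-n'\pi}(k/\tau)^{|J|}|\cK| .\label{eq:J}
\end{align}
Here we used that both right-hand sides are at least $n^{-k/40-o(k)}|\cK|>\phi$, by~\eqref{eq:par1}.

\emph{Step 3: the lower bound.}
We aim to show that, for all $t$,
\begin{equation}\label{eq:low}
|\cK_t|\ge e^{-1-t\pi}|\cK| .
\end{equation}
Put $\zeta_t:=1-|\cK_t|/|\cK_{t-1}|$ if~\eqref{eq:low} and all the inequalities~\eqref{eq:R} hold at time $t-1$, and $\zeta_t:=\pi$ otherwise. Again $\E(\zeta_t\mid\cF_{t-1})=\pi$. If $v_t$ covers any candidate, then it is light, and all candidates covered by it lie in $\cG^R$, where $R$ is its neighborhood in $A$. Hence $0\le\zeta_t\le n^{-0.85}$ always holds.

By the Azuma--Hoeffding inequality, with probability at least $1-n\exp(-n^{0.7}/8)$ we have $\sum_{i\le t}\zeta_i\le t\pi+1/2$ for all $t$. If this event and~\eqref{eq:R} hold, then~\eqref{eq:low} follows by induction on $t$, because
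\[
\frac{|\cK_t|}{|\cK|}=\prod_{i\le t}(1-\zeta_i)\ge\exp\Bigl(-\sum_{i\le t}(\zeta_i+\zeta_i^2)\Bigr)\ge\exp\bigl(-t\pi-\tfrac12-n^{-0.7}\bigr).
\]
The lemma follows from~\eqref{eq:J} and the case $t=n'$ of~\eqref{eq:low}.
\end{proof}

\subsection{Finding an uncovered clique: proof of Lemma~\ref{lem:clique}}
\begin{proof}[Proof of Lemma~\ref{lem:clique}]
Fix a frame, and condition on an outcome of the edges leaving it for which the conclusion of Lemma~\ref{lem:track} holds. The expected number of cliques in $\cU$ is $\mu:=|\cU|p^{\binom k2}$. Since $k^2=o(w)$ and $b=o(k)$,
\[
|\cK|=\binom w{k-b}\tau^b\ge\frac{w^k}{2\,k!}\Bigl(\frac{k\tau}{2w}\Bigr)^b\ge\frac{w^k}{2\,k!}\Bigl(\frac q{4M^3}\Bigr)^b .
\]
By definition $\theta^{k-1}=k!\,e^\lambda p^{-\binom k2}$. Together with~\eqref{eq:par2}, this gives
\begin{equation}\label{eq:mu}
\mu\ge\frac w{2e}(1+\eps)^{k-1}\Bigl(\frac q{4M^3}\Bigr)^b\ge we^{\eps k/2}\ge w(\log n)^2 .
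\end{equation}

Let $\Delta_j$ be the expected number of ordered pairs of cliques in $\cU$ that share exactly $j$ vertices. If no $j$-set lies in more than $d_j$ members of $\cU$, then
\[
\Delta_j\le\mu\binom kj d_j\,p^{\binom k2-\binom j2}.
\]
For $2\le j\le k/20$, Lemma~\ref{lem:track} and $p^{-j/2}\le n^{1/40+o(1)}$ give
\[
\Delta_j/\mu^2\le e^2\bigl(k^2p^{-j/2}/\tau\bigr)^j\le n^{-0.9}.
\]
For $k/20<j\le k/2$, we use~\eqref{eq:deg} and $|\cK|\le e^{1+\lambda}|\cU|$ instead, and obtain
\[
\Delta_j/\mu^2\le e^{1+\lambda}\bigl(k^2p^{-j/2}/\tau\bigr)^j\le n^{o(k)-j/5}\le n^{-0.9}.
\]
For $j=k-i$ with $0\le i<k/2$, we may take $d_j=(2w)^i$, so that
\[
\Delta_j/\mu\le\bigl(2kw\,p^{k-(i+1)/2}\bigr)^i\le n^{-i/5}.
\]

Altogether $\bar\Delta:=\sum_{j=2}^k\Delta_j$ satisfies $\bar\Delta/\mu^2\le kn^{-0.9}+2/\mu\le3/(w(\log n)^2)$. By Janson's inequality~\cite[Theorem~2.14]{JLR}, the probability that $\cU$ contains no clique is at most
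\[
\exp\bigl(-\mu^2/(2\bar\Delta)\bigr)\le\exp\bigl(-w(\log n)^2/6\bigr).
\]
This bound and $\exp(-n^{0.6})$ are both $o(n^{-2w})$, and there are at most $n^{2w}$ frames.
\end{proof}

\section{Upper bound: proof of Theorem~\ref{thm:upper}}\label{sec:upper}
After the first phase of the coloring, a random partition of the remaining vertices into $r$ classes would still have many monochromatic maximal cliques. We show that these are spread evenly enough for the local lemma to apply.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $S:=[s]$, and expose the edges meeting $S$. The probability that some vertex of $S$ has no neighbor in $S$ is at most $sq^{s-1}\le sr\theta/(qn)=o(1)$. So whp every vertex outside $U(S)$ has a neighbor in $S$, and we color it by its smallest such neighbor. These $s$ classes lie in neighborhoods and are therefore free.

By~\eqref{eq:US}, whp $|U(S)|\le u:=\lfloor(1-\eps)r\theta\rfloor=n^{1/2+o(1)}$. Fix a set $U$ of size $u$ with $U(S)\subseteq U\subseteq V\setminus S$, and put $n':=n-s-u$. Let $\cH$ be the family of cliques in $U$ that have at least two vertices and no common neighbor in $V\setminus(S\cup U)$. This family contains all maximal cliques of $G$ inside $U$, and it depends only on unexposed edges. It suffices to show that whp $U$ has an $r$-coloring in which no member of $\cH$ is monochromatic.

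\emph{Relevant sizes.}
Let $j_1:=\lceil2\log_{1/p}(2u)\rceil+1\sim k$. The expected number of $j_1$-cliques in $U$ is at most $(up^{(j_1-1)/2})^{j_1}\le2^{-j_1}$. If $j\le j_1$ and $np^j>5k\log n$, then the expected number of $j$-sets in $\cH$ is at most $n^je^{-np^j/2}\le n^{-k}$. So whp all members of $\cH$ have their size in
\[
I:=\{2\le j\le j_1:np^j\le5k\log n\}.
\]
Uniformly for $j\in I$ we have $j\sim k$ and $p^j=n^{-1+o(1)}$.

\emph{Degrees.}
For $v\in U$ and $j\in I$, let $Y=Y_{v,j}$ be $r^{1-j}$ times the number of $j$-sets in $\cH$ that contain $v$. Since $(s+u)p^j=o(1)$ and $\theta_j\ge\theta$,
\begin{equation}\label{eq:EY}
\E Y=r^{1-j}\binom{u-1}{j-1}p^{\binom j2}(1-p^j)^{n'}\le2j\Bigl(\frac u{r\theta_j}\Bigr)^{j-1}\le2j(1-\eps)^{j-1}\le e^{-\sqrt k/2}.
\end{equation}
Consider two $j$-sets $K,K'\subseteq U$ containing $v$, with $|K\cap K'|=i$. Then
\[
\frac{\Pr(K,K'\in\cH)}{\Pr(K\in\cH)^2}=p^{-\binom i2}\biggl(\frac{1-2p^j+p^{2j-i}}{(1-p^j)^2}\biggr)^{n'}\le p^{-\binom i2}\exp\bigl(2np^{2j-i}\bigr).
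\]
The exponential factor is $1+n^{-1+o(1)}$ for $i=1$, and at most $2$ for $i\le j/2$. Given $K$, the proportion of sets $K'$ with $|K\cap K'|=i$ is at most $(j^2/u)^{i-1}$. So the pairs with $i\le j/2$ contribute to $\E Y^2$ at most $(\E Y)^2$ times
\[
1+n^{-1+o(1)}+2\sum_{2\le i\le j/2}\bigl(j^2p^{-i/2}/u\bigr)^{i-1}\le1+8k^3/u+n^{-0.7}.
\]
Indeed, the summand is at most $4k^3/u$ for $i=2$, it is $n^{-1+o(1)}$ for $i=3$, and it is at most $n^{-3/4+o(1)}$ for $i\ge4$.

For $i>j/2$ write $a:=j-i$. Conditional on $K\in\cH$, the expected number of $j$-cliques $K'\subseteq U$ with $|K'\setminus K|=a$ is at most $(ju\,p^{j-(a+1)/2})^a\le n^{-a/5}$. So these pairs contribute at most $2r^{1-j}\E Y$ to $\E Y^2$. This is at most $n^{-0.6+o(1)}$, because $r\ge\max\{2,1/p-1\}\ge p^{-0.6}$. Using~\eqref{eq:EY}, we conclude that
\[
\Var Y\le8k^3e^{-\sqrt k}/u+n^{-0.55}.
\]
By Chebyshev's inequality, $\Pr(Y>k^{-3})\le4k^6\Var Y$. Summing over the at most $2ku$ pairs $(v,j)$ shows that whp $Y_{v,j}\le k^{-3}$ for all of them.

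\emph{Coloring.}
Color the vertices of $U$ independently and uniformly with $r$ colors. A set $K\in\cH$ is monochromatic with probability $r^{1-|K|}$, and
\[
\sum_{K'\in\cH:\,K'\cap K\ne\emptyset}r^{1-|K'|}\le\sum_{v\in K}\sum_{j\in I}Y_{v,j}\le4/k\le1/8 .
\]
The asymmetric local lemma~\cite[Chapter~19]{MR} states that bad events can all be avoided if each has probability at most $1/8$ and, for each of them, the probabilities of its neighbors in a dependency graph sum to at most $1/4$. So the required coloring exists.
\end{proof}

\section{Variance bound: proof of Theorem~\ref{thm:var}}\label{sec:var}
In this section $0<p\le1/2$ is arbitrary and $L:=\log n$. We identify graphs on $V$ with their edge sets, and write $G\triangle e$ for the graph obtained by changing the status of the pair $e$.

A \emph{partial coloring} $\sigma$ assigns colors from $[n]$ to some of the vertices. It is \emph{valid} for a graph if no color class contains a maximal clique of that graph. If $\sigma$ is valid for $G$ but not for $G\triangle e$, we call $e$ \emph{critical}. Let $\pi_G(e):=q$ if $e\in G$, and $\pi_G(e):=p$ otherwise. This is the probability that resampling $e$ changes its status. We define the \emph{sensitivity} of a valid partial coloring by
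\[
I(\sigma,G):=\sum_{e\text{ critical}}\pi_G(e).
\]

\begin{lemma}\label{lem:sens}
With probability at least $1-4n^{-3}$, every partial coloring $\sigma$ that is valid for $G$ satisfies $I(\sigma,G)\le nL^8$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:var} assuming Lemma~\ref{lem:sens}]
Let $\sigma$ be a valid partial coloring of $G$ with at most $r$ colors and $f_r(G)$ uncolored vertices. If $e$ is not critical, then $f_r(G\triangle e)\le f_r(G)$. For any $e$, a maximal clique of $G\triangle e$ that avoids both ends of $e$ is also a maximal clique of $G$. Uncoloring both ends therefore gives $f_r(G\triangle e)\le f_r(G)+2$. The Efron--Stein inequality~\cite[Theorem~3.1]{BLM} now yields
\[
\Var f_r(G)\le\E\sum_e\pi_G(e)\bigl(f_r(G\triangle e)-f_r(G)\bigr)_+^2\le4\E I(\sigma,G)\le4\bigl(nL^8+n^2\cdot4n^{-3}\bigr)\le5nL^8.\qedhere
\]
\end{proof}

\subsection{Sensitivity of valid colorings: proof of Lemma~\ref{lem:sens}}
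Let $\delta:=L^{-5}$. Obtain $H$ from $G$ by resampling each pair independently with probability $\delta$, and let $F$ be the set of pairs on which $G$ and $H$ differ. Given $G$, the pairs $e$ lie in $F$ independently with probabilities $\delta\pi_G(e)$. As $(G,H)$ and $(H,G)$ have the same distribution, the analogous statement holds given $H$.

We look at this experiment in both directions. If $\sigma$ has high sensitivity, then passing from $G$ to $H$ is likely to create many monochromatic maximal cliques that need separate repairs. Passing from $H$ to $G$ is so unlikely to make all these repairs that we can take a union bound over $\sigma$. The second step is a witness count in the spirit of Moser and Tardos~\cite{MT}.

We first describe the typical properties that we need. Let $h:=\lfloor4L\rfloor$, and let
\begin{equation}\label{eq:ell}
\ell:=\min\{j\ge2:np^j\le L^3\}\le\log_2n .
\end{equation}
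A graph is \emph{thin} if it has no $h$-clique and every set of $j\le h$ vertices has at most $2np^j+L^3$ common neighbors. Subgraphs of thin graphs are thin. A graph is \emph{rich} if every set of $j$ vertices with $2\le j<\ell$ has at least two common neighbors. All maximal cliques of a rich graph have at least $\ell$ vertices, and this remains true after changing one pair.

Let $\cT$ be the event that $G$ and $H$ are rich and $G\cup H$ is thin. The graph $G\cup H$ is a binomial random graph with edge-probability at most $(1+\delta)p\le0.51$, and $(1+\delta)^h=1+o(1)$. Its expected number of $h$-cliques is $\exp(-\Omega(L^2))$. Each of the $\exp(O(L^2))$ conditions on common neighbors fails with probability $\exp(-\Omega(L^3))$. Hence $\Pr(\neg\cT)\le n^{-3}$.

Suppose that a graph $\Gamma$ differs from a thin graph in at most one pair, and that $\ell\le|K|\le h$. For $v\notin K$, let $a(v)$ be the number of non-neighbors that $v$ has in $K$ with respect to $\Gamma$. Grouping the vertices by their sets of non-neighbors gives
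\begin{equation}\label{eq:weight}
\begin{split}
\delta\binom{|K|}2+\sum_{v\notin K:\,a(v)\ge1}(\delta p)^{a(v)}
&\le\delta h^2+\sum_{a=1}^{|K|}\binom ha(\delta p)^a\bigl(2np^{|K|-a}+L^3+1\bigr)\\
&\le\delta h^2+4L^3\bigl((1+\delta)^h-1\bigr)=O(1/L).
\end{split}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:sens}]
Let $K$ be a maximal clique of $H$. A \emph{repair} of $K$ is either a set consisting of one pair inside $K$, or the set of all non-edges of $H$ between $K$ and one vertex outside $K$. If $K$ is not a maximal clique of $G$, then $F$ contains a repair of $K$. We call a pair $e$ \emph{essential} for $\sigma$ if $H$ has a monochromatic maximal clique $K$ such that every repair of $K$ contained in $F$ includes $e$.

\emph{From $G$ to $H$.}
Condition on a thin and rich outcome of $G$, and let $\sigma$ be valid for $G$ with $I:=I(\sigma,G)>nL^8$. For every critical $e$, fix a monochromatic maximal clique $K_e$ of $G\triangle e$. Then $\ell\le|K_e|\le h$.

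Call $e$ \emph{spoiled} if $F\setminus\{e\}$ contains a pair inside $K_e$, or contains all non-edges of $G\triangle e$ between $K_e$ and some outside vertex. This event is independent of the event $e\in F$, and by~\eqref{eq:weight} it has probability $O(1/L)$.

Suppose that $e\in F$ is critical and not spoiled. Then $K_e$ is a clique of $H$. Each $v\notin K_e$ sends to $K_e$ a non-edge of $G\triangle e$ that lies outside $F\setminus\{e\}$, and this pair is also a non-edge of $H$. So $K_e$ is maximal in $H$, and none of its repairs is contained in $F\setminus\{e\}$. In other words, $e$ is essential.

The number of critical pairs in $F$ has mean $\delta I\ge nL^3$ and variance at most $\delta I$. The expected number of spoiled ones among them is $O(\delta I/L)$. So, with conditional probability at least $1/2$, there are at least $nL^3/2$ essential pairs for $\sigma$.

\emph{From $H$ to $G$.}
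Now fix any $\sigma$. Let $\cE_\sigma$ be the event that $\cT$ holds, that $\sigma$ is valid for $G$, and that at least $nL^3/2$ pairs are essential for $\sigma$. Condition on a thin and rich outcome of $H$, and fix an ordering of its monochromatic maximal cliques.

For a sequence $Q_1,Q_2,\ldots$ of sets of pairs, write $F_i:=Q_1\cup\cdots\cup Q_i$ and $F_0:=\emptyset$. We call the sequence \emph{admissible} if, for each of its terms $Q_i$,
\begin{itemize}
\item the graph $H\cup F_{i-1}$ is thin, and
\item $Q_i$ is a repair of the first clique in our ordering that has no repair contained in $F_{i-1}$.
\end{itemize}
On the event $\cE_\sigma$, every clique in the ordering has a repair inside $F$, and $H\cup F=G\cup H$ is thin. So we can extend an admissible sequence inside $F$ until its union contains a repair of each of these cliques. This union includes all essential pairs. Since repairs have size at most $h$, the set $F$ contains an admissible sequence of length $z:=\lceil nL^2/8\rceil$.

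Given an admissible sequence $Q_1,\ldots,Q_{i-1}$ that can be extended, the next clique $K$ is determined. Every vertex outside $K$ still has a non-neighbor in $K$ with respect to $H\cup F_{i-1}$. Applying~\eqref{eq:weight} to this graph, we get
\[
\sum_{Q_i}\Pr\bigl(Q_i\setminus F_{i-1}\subseteq F\mid H\bigr)=O(1/L)\le1/e,
\]
where the sum is over all admissible extensions. The sets $Q_i\setminus F_{i-1}$ in a sequence are disjoint. So the expected number of admissible sequences of length $z$ inside $F$ is at most $e^{-z}$, and $\Pr(\cE_\sigma)\le e^{-z}$.

\emph{Conclusion.}
Let $P$ be the probability that $G$ is thin and rich and has a valid partial coloring of sensitivity greater than $nL^8$. The two steps give
\[
P/2\le\Pr(\neg\cT)+\sum_\sigma\Pr(\cE_\sigma)\le n^{-3}+(n+1)^ne^{-nL^2/8}.
\]
Hence the lemma fails with probability at most $P+\Pr(\neg\cT)\le4n^{-3}$.
\end{proof}

\section{Main contributions: proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2}}\label{sec:main}

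\subsection{Proof of Theorem~\ref{thm:main1}}
\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $x_\pm:=(1\pm3\eps)\theta$. Since $nq^{M-1}\le1/q\le x_-$, we have $\Phi(x_\pm)\le M$.

\emph{Lower bound.}
Assume~\eqref{eq:US} and the conclusion of Theorem~\ref{thm:lower}, and consider a partition of $V$ into $m$ free classes. We must show that $m\ge\Phi(x_+)$, so we may assume $m\le M$.

We build a set $S$, starting from $S=\emptyset$, and retire one class for each vertex that we add. Each retired class will have at most $q\theta/M^2$ vertices in $U(S)$. Let $W$ be a largest intersection of a class with $U(S)$, so that $W$ is free and $|W|\ge|U(S)|/M$. If $|W|<(1+2\eps)\theta$, we stop. Otherwise the class of $W$ is not yet retired, and Theorem~\ref{thm:lower} gives a vertex adjacent to all but at most $q\theta/M^2$ vertices of $W$. This vertex is not in $S$. We add it to $S$, retire the class, and repeat.

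When the process stops, let $s:=|S|$ and $r:=m-s\ge0$. Then
\[
|U(S)|\le r(1+2\eps)\theta+q\theta/M .
\]
Recall that $1/M=\eps^3$. If $r\ge1$, then~\eqref{eq:US} gives $nq^s\le rx_+$. If $r=0$, then it gives $nq^m\le q\theta$, that is, $nq^{m-1}\le\theta$. In both cases $\Phi(x_+)\le m$.

\emph{Upper bounds.}
Let $x\in\{x_-,x_+\}$. Among the integers $s\ge0$ and $r\ge1$ with $s+r=\Phi(x)$ and $nq^s\le rx$, choose a pair with $r$ as large as possible. As $Mx<n$, we have $s\ge1$. Maximality gives $nq^{s-1}>(r+1)x$, and hence $r>1/p-1$. Moreover $r\le2/p$, since otherwise $nq^{s+1}\le(r-2)x$, which contradicts the definition of $\Phi$.

For $x=x_+$, we have $rx_+\le(r+1)x_-$, because $\eps r\le2\eps/p=o(1)$. So Theorem~\ref{thm:upper} applies to $(s,r+1)$ and gives the upper bound in~\eqref{eq:main1}. For $x=x_-$ and $p\le1/2$, we have $r\ge2$. So Theorem~\ref{thm:upper} applies to $(s,r)$ and gives $\chi_c(G)\le\Phi(x_-)$ whp.
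\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:half}]
Let $p=1/2$. Since $r\le2^{r-1}$ for integers $r\ge1$, with equality at $r=1$, we have $\Phi(x)=1+\lceil\log_2(n/x)\rceil$ for $x\le n$. So whp $\chi_c(G)=\lceil1+\log_2(n/\theta)+o(1)\rceil$.

By Lemma~\ref{lem:param}, the minimum defining $\theta$ is attained at some $j\sim\log_2n$. For such $j$, Stirling's formula gives
\[
\theta_j=(1+o(1))\sqrt{n\log_2n}\cdot y_j^{-1/2}e^{(1+o(1))y_j-1}.
\]
Some such $j$ has $y_j\in[1/2,1]$, so the minimum is attained with $y_j=\Theta(1)$. This proves~\eqref{eq:half}.

Comparing consecutive terms shows that the maximum defining $\gamma(n)$ is attained with $\frac12\log2\le y_j\le\log2$. Therefore $e\sqrt{\log2}\le2^{\gamma(n)}\le\sqrt{2e}$, which gives the numerical bounds.

Finally, put $z:=\log_2(n/\log_2n)$. Without its error term, the expression inside the ceiling in~\eqref{eq:half} equals
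\[
\max_{j\in\mathbb Z}\bigl(z-j/2+\log_2(2e)-2^{z-j}\log_2e\bigr).
\]
This is a continuous function of $z$ whose slope $1-y_j$ always lies in $[0.3,0.7]$. So the set of $n$ for which it is within $\alpha$ of an integer has upper density $O(\alpha)$, and the last assertion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main2}}
It remains to color the vertices that Theorem~\ref{thm:var} leaves uncolored. We have no control over which vertices these are, so we need a statement about all small sets. We keep the notation $L=\log n$, and the parameter $\ell$ from~\eqref{eq:ell}.

\begin{lemma}\label{lem:small}
Let $0<p\le1/2$.
\begin{enumerate}
\item[(i)] Whp every set of at most $6\sqrt n\,L^5$ vertices can be partitioned into at most $L^{11}$ sets that contain no $\ell$-clique.
\item[(ii)] If $np^\ell\le n^{-\eta}$ for a fixed $\eta\in(0,1/2]$, then whp $C=C(\eta)$ sets suffice.
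\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $p^{-\ell/2}\ge\sqrt n\,L^{-3/2}$, we may first split the given set into $O(L^{6.5})$ pieces of size at most $p^{-\ell/2}$. A fixed set of size $d\le p^{-\ell/2}$ contains $t:=\lceil2dL\rceil$ edge-disjoint $\ell$-cliques with probability at most
\[
\bigl(d^\ell p^{\binom\ell2}\bigr)^t/t!\le(ed/t)^t\le n^{-2d}.
\]
So whp this happens for no such set. Then a maximal family of edge-disjoint $\ell$-cliques in the set forms a graph of average degree $O(L\ell^2)=O(L^3)$. This graph has an independent set of size $\Omega(d/L^3)$, which by maximality contains no $\ell$-clique of $G$. Removing such sets repeatedly partitions each piece into $O(L^4)$ parts.

(ii) The definition of $\ell$ gives $p\le n^{-\eta}$ and $\ell\le1/\eta+1$. Put $R:=\binom\ell2$ and $\Lambda:=n^{\eta/(12\ell)}$. Let $D$ be a set of size $d\le6\sqrt n\,L^5$, and note that $dp^{\ell/2}\le n^{-\eta/3}$.

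We construct a graph $\Gamma(D)$ on $D$ in $R$ rounds, starting from the empty graph. At the start of a round, call an $\ell$-subset of $D$ \emph{open} if it is not complete in the current graph and all its vertices have current degree at most $\Lambda$. Its \emph{new pairs} are those that are not yet edges. We choose a maximal family of open sets that are cliques of $G$ and have pairwise disjoint sets of new pairs, and we add their edges.

By maximality, every open clique of $G$ gains an edge during the round. Hence:
\begin{itemize}
\item[(a)] every edge of $\Gamma(D)$ lies in an $\ell$-clique of $G[D]$;
\item[(b)] every $\ell$-clique of $G[D]$ whose vertices have degree at most $\Lambda$ in $\Gamma(D)$ is complete in $\Gamma(D)$.
\end{itemize}
We claim that for some constant $C_1=C_1(\eta)$, whp all such sets $D$ also satisfy:
\begin{itemize}
\item[(c)] $\Gamma(D)$ has at most $C_1|D|$ edges.
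\end{itemize}

To see this, note that there are $O(d^c\Lambda^\ell)$ open sets that induce $c$ components in the current graph. Each of them has at least $\max\{1,(c-1)\ell/2\}$ new pairs. So for every possible current graph,
\[
\sum_{K\text{ open}}p^{\#\text{new pairs of }K}\le O(d\Lambda^\ell)\Bigl(p+\sum_{c=2}^\ell\bigl(dp^{\ell/2}\bigr)^{c-1}\Bigr)\le dn^{-\eta/5}.
\]
Let $t:=\lceil12/\eta\rceil d$. We take a union bound over the possibilities for the first $t$ chosen cliques, of which $t_i$ are chosen in round $i$. All their new pairs are distinct and must be edges of $G$. So the probability that at least $t$ cliques are chosen is at most
\[
\sum_{t_1+\cdots+t_R=t}\ \prod_{i=1}^R\frac{(dn^{-\eta/5})^{t_i}}{t_i!}=\frac{(Rdn^{-\eta/5})^t}{t!}\le n^{-\eta t/6}\le n^{-2d}.
\]
Summing over $D$ proves (c), with $C_1:=R\lceil12/\eta\rceil$.

Now let $D_1$ be the set of vertices of degree at most $\Lambda$ in $\Gamma(D)$, and let $D'\subseteq D_1$ be nonempty. By (a) for $D'$ and (b) for $D$, the graph $\Gamma(D')$ is a subgraph of $\Gamma(D)$, and so it has maximum degree at most $\Lambda$. By (b) for $D'$, it thus contains every $\ell$-clique of $G[D']$. By (c), some vertex of $D'$ shares an $\ell$-clique of $G[D']$ with at most $2C_1$ other vertices. Removing such vertices one by one and coloring them in reverse order, we color $D_1$ with $2C_1+1$ colors and no monochromatic $\ell$-clique.

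Finally, (c) gives $|D\setminus D_1|\le2C_1d/\Lambda\le dn^{-\eta/(13\ell)}$. We repeat the argument on $D\setminus D_1$ with new colors. After at most $\lceil13\ell/\eta\rceil$ repetitions no vertex remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The cases $p\in\{0,1\}$ are trivial. If $1/2<p<1$, then whp every vertex has a neighbor among the first $\lceil2\log_2n\rceil$ vertices. So $\chi_c(G)\le\lceil2\log_2n\rceil$ and (i) holds with $r=1$, while the assumption of (ii) fails.

Now let $0<p\le1/2$, and let $r$ be the smallest integer with $\Pr(\chi_c(G)\le r)\ge L^{-2}$. Then whp $\chi_c(G)\ge r$. Since $\Pr(f_r(G)=0)\ge L^{-2}$, Theorem~\ref{thm:var} gives
\[
(\E f_r(G))^2\le L^2\Var f_r(G)\le5nL^{10}.
\]
By Chebyshev's inequality, whp $f_r(G)\le6\sqrt n\,L^5$.

Whp $G$ is rich, and then every set without an $\ell$-clique is free. So Lemma~\ref{lem:small}(i) colors the remaining vertices with at most $L^{11}$ new colors, which proves (i). For (ii) we may assume $\eta\le1/2$. The assumption implies $np^\ell\le n^{-\eta}$, and so Lemma~\ref{lem:small}(ii) applies.
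\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
We have proved two-point concentration only in the range~\eqref{eq:range}. For sparser graphs, the losses in Theorem~\ref{thm:main2} arise from coloring the leftover vertices with new colors. We expect that these losses can be avoided.

\begin{conjecture}
For every $p=p(n)$, the clique chromatic number of $\Gnp$ is concentrated on two consecutive values.
\end{conjecture}

The window $p=n^{-1/2+o(1)}$, which contains the jump described in~\cite{LMW}, is a natural test case. There the color classes can be as small as $n^{1/2+o(1)}$, which is also the size of our leftover set.

For $p>1/2$, Theorem~\ref{thm:main1} does not say which of the two values occurs. The minimum defining $\Phi$ may then force the second phase to use a single color, and the local lemma cannot help in that case.

\begin{problem}
For constant $p\in(1/2,1)$, decide for almost all $n$ which of the two values in~\eqref{eq:main1} is taken by $\chi_c(\Gnp)$.
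\end{problem}

\end{document}
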